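\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\cost}{\mathrm{cost}}
\DeclareMathOperator{\Div}{div}

\title{Limits of local Sherali--Adams certificates\\ for the approximability of Multiway Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the Unique Games Conjecture, the approximability of Multiway Cut is governed by the integrality ratio of the relaxation of C\u{a}linescu, Karloff, and Rabani. This ratio is at most $1.2787$. Two recent papers raised the lower bound from $1.20016$. Brakensiek, Huang, Potechin, and Zwick obtained $1.22232$ using Sherali--Adams relaxations on small cells of a discretized simplex, and Chakarov and Makarychev obtained $1.2325$ using flows on the faces of the simplex. The first paper asks how much more can be gained by adding local distributions and consistency requirements.

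We show that these methods cannot reach $5/4$. Fix any number of terminals and let the mesh size tend to zero. Even the relaxation with consistent distributions on \emph{all} sets of vanishing diameter, however many points they contain, certifies no ratio above $1.248$. The same ceiling holds, with no error term, for both of the flow frameworks. Thus either the integrality ratio is at most $1.248$, far below the guarantee of the best known algorithm, or determining it requires a non-local argument.

The proof constructs a signed mixture of cuts that is a true probability distribution on every small part of the simplex. It is built from explicit product potentials, and every step can be checked by hand.
\end{abstract}

\section{Introduction}

In the Multiway Cut problem we are given an edge-weighted undirected graph with $k$ terminals, and we must disconnect the terminals from one another by deleting edges of least total weight. The problem is APX-hard for $k\ge3$~\cite{DJPSY94}. The best algorithms round the \emph{CKR relaxation} of C\u{a}linescu, Karloff, and Rabani~\cite{CKR00}, which embeds the graph in a simplex. Manokaran, Naor, Raghavendra, and Schwartz~\cite{MNRS08} proved that, under the Unique Games Conjecture, no polynomial-time algorithm beats the integrality ratio of this relaxation. We write $G$ for the supremum of this ratio over all $k$.

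The value of $G$ is unknown; see Table~\ref{T-bounds}. The best upper bound is $1.2787$~\cite{BHPZ26a}. The lower bound stayed near $6/5$~\cite{AMM17,BCKM20} until Brakensiek, Huang, Potechin, and Zwick~\cite{BHPZ26b} and Chakarov and Makarychev~\cite{CM26} improved it substantially. Both papers weight the edges of a simplex and show that every cut is expensive by adding up inequalities, each of which examines a tiny neighborhood. Their computed bounds grow with the dimension and, in \cite{BHPZ26b}, with the resolution and the strength of the local inequalities. It is therefore natural to hope that such arguments will eventually meet the algorithms. In their concluding remarks, Brakensiek et al.\ ask how much is gained by adding more local distributions and consistency requirements.

We bound this gain. Let $\SA_\eps(k,n)$ be the largest lower bound on $G$ certified, on the $k$-simplex with mesh size $1/n$, by the Sherali--Adams relaxation with a distribution on every set of diameter at most $\eps$. The formal definition is in Section~\ref{sec:SA}.

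\begin{theorem}\label{thm:main}
For every $k\ge2$ there is a constant $C_k$ such that, for all $n\ge1$ and $\eps\ge1/n$,
\[
\SA_\eps(k,n)\;\le\;1.248+C_k\,\eps .
\]
\end{theorem}

The vertex-consistency and edge-consistency relaxations of \cite{BHPZ26b} are already captured by $\eps=1/n$. The theorem allows sets that are $o(n)$ grid steps wide.

\begin{table}[t]
\centering
\begin{tabular}{c@{\hspace{2em}}c}
Lower bound on $G$ & Paper\\ \hline
$8/7$ & \cite{FK00}\\
$6/5$ & \cite{AMM17}\\
$1.20016$ & \cite{BCKM20}\\
$1.22232$ ($1.23003$ numerically) & \cite{BHPZ26b}\\
$1.2325$ & \cite{CM26}
\end{tabular}
\hspace{0.8cm}
\begin{tabular}{ccc}
Upper bound & Applies to & Paper\\ \hline
$1.3438$ & $G$ & \cite{KKSTY04}\\
$1.3239$ & $G$ & \cite{BNS18}\\
$1.2965$ & $G$ & \cite{SV14}\\
$1.2787$ & $G$ & \cite{BHPZ26a}\\
$1.248$ & local certificates & This work
\end{tabular}
\caption{Bounds on the integrality ratio $G$, and on what local certificates can prove about it.}\label{T-bounds}
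\end{table}

\subsection{Non-opposite Cuts and Local Certificates}

Let $\Delta_k=\{x\in\RR^k_{\ge0}\mid\sum_ix_i=1\}$, with vertices $e_1,\dots,e_k$, which we call terminals. Let $\Delta_{k,n}$ consist of its points whose coordinates are multiples of $1/n$. Let $E_{k,n}$ consist of the pairs of such points that differ by $(e_i-e_j)/n$ for some $i\ne j$.

The labels are $1,\dots,k$ and a \emph{neutral} label $0$. The only \emph{valid} label at $e_a$ is $a$. At any other point $x$, the valid labels are $0$ and those $a$ with $x_a>0$. A \emph{non-opposite cut} $P$ assigns a valid label to each point of $\Delta_{k,n}$. Given weights $w:E_{k,n}\to\RR_{\ge0}$, its cost $\cost(w,P)$ is the weight of the edges whose endpoints get different labels, and $\OPT(w)$ is the minimum cost. We call $w$ \emph{normalized} if $\sum_ew_e=n$. Angelidakis, Makarychev, and Manurangsi~\cite{AMM17} introduced these cuts, and their reduction gives $G\ge\OPT(w)$ for normalized $w$.

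The difficulty lies in bounding $\OPT(w)$ from below. Informally, a \emph{local certificate} that $\OPT(w)\ge\lambda$ writes $\cost(w,P)-\lambda$ as a sum of nonnegative terms, each depending on the labels in a set of small diameter.

\subsection{Our Contributions}

Besides Theorem~\ref{thm:main}, we bound the two flow frameworks that produce the best known lower bounds. Their definitions are recalled in Section~\ref{sub:flows}.

\begin{theorem}\label{thm:flows}
In every dimension, every solution of the discrete or continuous Flow LP of \cite{BHPZ26b}, and every flow instance of \cite{CM26}, certifies a ratio smaller than $1.248$.
\end{theorem}

The best bound obtainable from flow instances thus lies between $1.2325$ and $1.248$. Neither better flows nor larger local distributions can improve the current record by more than $0.0155$, while the distance to the best algorithm is $0.0462$.

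Both theorems follow from two statements. The first is a general lifting result. Any system of \emph{monotone potentials} of height $h$ (Definition~\ref{def:pot}) caps all these certificates at $2/(1+h)$. Such a system is essentially a dual solution of the Flow LP that satisfies an additional sign condition. So one condition turns a bound on the weakest of the relaxations into a bound on all of them. The second statement is that a system of height $0.6026$ exists in every dimension.

We stress what is not proved. We do not determine $G$, and we improve neither of the bounds on $G$ itself. Theorem~\ref{thm:main} says nothing about Sherali--Adams constraints that join distant points. Its error term depends on $k$, so it concerns the limit in which $n\to\infty$ before $k\to\infty$, as in the continuous programs of \cite{BHPZ26b,CM26}. Our results use no complexity assumption.

\subsection{Technical Overview}

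\paragraph{Walls of constant density.}
We need local distributions that cut every edge with probability about $2c/n$, where $2c<1.248$. On a small set, our labeling is usually constant. Otherwise it typically has a single \emph{wall} $x_i=\theta$, with label $i$ on the side $x_i\ge\theta$. Every coordinate gets walls of density $c$. An edge changes two coordinates, so it is cut with the desired probability.

It remains to choose the label on the other side of a wall. Suppose that it is $a$ with probability $m_{ia}(x)$, and neutral with the remaining probability. Then the probability $p_a(x)$ of label $a$ must satisfy $(\partial_a-\partial_i)p_a=c(1+m_{ia})$. Writing $p_a=c(x_a+\varphi_a)$, we see that the derivatives $m_{ia}=(\partial_a-\partial_i)\varphi_a$ must be nonnegative, with $\sum_{a\ne i}m_{ia}\le1$. The requirement $p_a(e_a)=1$ gives $c=1/(1+\varphi_a(e_a))$.

\paragraph{A signed mixture of cuts.}
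These first-order conditions do not make the local distributions exactly consistent, since $m_{ia}$ varies along a wall. We obtain consistency by writing down one global combination of labelings, with coefficients of both signs. On a set of diameter $\eps$, this combination equals the intended distribution up to an error of total mass $O(\eps^2)$. We cover the negative part of the error by planting the offending patterns in randomly placed boxes. This costs only $O(\eps/n)$ per edge.

\paragraph{Product potentials.}
The choice $\varphi_a=x_a^2/2$ gives $2c=4/3$. It mirrors the mixture of exponential clocks and a linear threshold density used by Buchbinder, Naor, and Schwartz~\cite{BNS18}. It is wasteful near a terminal, where the small coordinates use up part of the budget $\sum_a m_{ia}\le1$. We let a large coordinate switch off the other potentials, by taking $\varphi_a=A(x_a)\prod_{b\ne a}\kappa(x_b)$ with $\kappa$ decreasing. If $A'(t)=1-(1-t)\kappa(t)$, the constraints in all dimensions reduce to a single inequality in one variable.

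\subsection{Related Work}

\paragraph{Calibrations.}
Certifying a minimal partition by one vector field per label is the method of paired calibrations of Lawlor and Morgan~\cite{LM94}. The corresponding convex relaxation was studied by Chambolle, Cremers, and Pock~\cite{CCP12}. The flows of \cite{BHPZ26b,CM26} are certificates of this kind, and Section~\ref{sub:flows} is weak duality for them.

\paragraph{Sherali--Adams lower bounds.}
Exhibiting consistent local distributions is the standard way to limit the Sherali--Adams hierarchy~\cite{SA90}; see, e.g., \cite{CMM09}. Such constructions usually rely on locally sparse instances, whereas our graph is a grid. Representing consistent local distributions as marginals of a signed measure is also a known device; see~\cite{AB11}.

\subsection{Organization of the Paper}
Section~\ref{sec:SA} defines the local relaxations. Section~\ref{sec:pot} introduces monotone potentials and shows that they bound both flows and local relaxations. Section~\ref{sec:sol} constructs the potentials and proves the main theorems. Section~\ref{sec:concl} lists open problems, and Appendix~\ref{app:poly} verifies one polynomial inequality.

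\section{Local Sherali--Adams Relaxations for Non-Opposite Cuts}\label{sec:SA}

All distances and diameters are in the $\ell_\infty$ norm. An \emph{$\eps$-window} is a nonempty set $W\subseteq\Delta_{k,n}$ of diameter at most $\eps$.

\begin{definition}
Let $\eps\ge1/n$. An \emph{$\eps$-local distribution} $\mu$ assigns to each $\eps$-window $W$ a probability distribution $\mu_W$ on the valid labelings of $W$, such that $\mu_{W'}$ is the marginal of $\mu_W$ whenever $W'\subseteq W$. We set
\[
\SA_\eps(w)=\min_\mu\sum_{e\in E_{k,n}}w_e\Pr_{\mu_e}[e\text{ is cut}],
\qquad
\SA_\eps(k,n)=\max_{w\text{ normalized}}\SA_\eps(w).
\]
\end{definition}

The relaxations of \cite{BHPZ26b} have distributions on \emph{upward} and \emph{downward cells}, and require them to agree on shared vertices or edges. Each cell is a clique of $E_{k,n}$, and hence a $(1/n)$-window. An $\eps$-local distribution therefore restricts to a feasible solution of either relaxation with the same value, so their optima are at most $\SA_\eps(w)$. Renaming the label $0$ as $1$ cuts no new edge, so this also holds for the versions of these relaxations for standard multiway cuts.

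\begin{lemma}\label{lem:trivial}
For normalized $w$ we have $\SA_\eps(w)\le\OPT(w)\le4$.
\end{lemma}
\begin{proof}
The restrictions of a non-opposite cut form an $\eps$-local distribution. For the second inequality, pick $\theta\in(1/2,1]$ uniformly. Label $x$ by $a$ if $x_a\ge\theta$, and by $0$ if there is no such $a$. Each edge is cut with probability at most $4/n$.
\end{proof}

For $\eps=1$ the whole grid is a window, and $\SA_1(w)=\OPT(w)$.

\section{Monotone Potentials}\label{sec:pot}

\subsection{The definition}

\begin{definition}\label{def:pot}
Let $\varphi_1,\dots,\varphi_k:\Delta_k\to\RR_{\ge0}$ be restrictions of $C^\infty$ functions on $\RR^k$. For $i\ne a$, put $m_{ia}=\nabla\varphi_a\cdot(e_a-e_i)$. They form a system of \emph{monotone potentials of height $h>0$} if, for some $\delta\in(0,1/2)$:
\begin{enumerate}
\item[(P1)] $m_{ia}\ge0$ for all $i\ne a$, and $\sum_{a\ne i}m_{ia}\le1$ for all $i$;
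\item[(P2)] $\varphi_a(x)=0$ whenever $x_a\le\delta$;
\item[(P3)] $\varphi_a(x)=h-(1-x_a)$ whenever $x_a\ge1-\delta$;
\item[(P4)] $\sum_a\varphi_a(x)<h$ whenever $x$ is not a terminal.
\end{enumerate}
\end{definition}

Fix such a system for the rest of this section, and define
\[
c=\frac1{1+h},\qquad p_a(x)=c\,(x_a+\varphi_a(x))\quad(a\in[k]),\qquad p_0(x)=c\Big(h-\sum_a\varphi_a(x)\Big).
\]
By (P2)--(P4), $p(x)$ is a probability distribution on the labels valid at $x$.

\subsection{Bounding the flow certificates}\label{sub:flows}

\paragraph{The Flow LP.}
A solution of the continuous Flow LP of \cite{BHPZ26b} consists of measures $0\le F_{a,i}\le B_i$ on $\Delta_k$, for $a\ne i$, and probability measures $\nu_a$ on the faces $\{x_a=0\}$, such that
\[
\sum_{i\ne a}\int\nabla\varphi\cdot(e_a-e_i)\,dF_{a,i}=\varphi(e_a)-\int\varphi\,d\nu_a
\]
for all $a$ and all continuously differentiable $\varphi$. It certifies the ratio $2k/(k+\sum_iB_i(\Delta_k))$. It is shown in \cite[Section~3]{BHPZ26b} that no solution of the discrete Flow LP certifies more than the supremum of these ratios.

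\begin{lemma}\label{lem:flowLP}
Every solution of the Flow LP certifies a ratio of at most $2c$.
\end{lemma}
\begin{proof}
Take $\varphi=\varphi_a$ and sum over $a$. By (P1)--(P3),
$kh=\sum_i\sum_{a\ne i}\int m_{ia}\,dF_{a,i}\le\sum_iB_i(\Delta_k)$.
\end{proof}

\paragraph{Flow instances.}
We recall the definition from \cite{CM26}. Fix $T\in(1/2,1)$. For $S\subseteq[k]$ with $|S|\ge2$, let $\Omega_S$ be the set of points of $\Delta_k$ supported in $S$ with all coordinates at most $T$. Let $\Phi^S_i$ be its facet $x_i=T$. A \emph{flow instance} has nonnegative functions $w^S_{ij}=w^S_{ji}$ and $r^S$ on $\Omega_S$, and $g^S_i$ on $\Phi^S_i$. It also has a tangent vector field $F^S_l$ on $\Omega_S$ for each $l\in S\cup\{0\}$, with $F^S_0=0$. The fields are piecewise smooth, with continuous normal components across the pieces. Measures are normalized so that the outward flux density of a field is its $i$th component on $\Phi^S_i$, and minus its $j$th component on the facet $\Omega_{S\setminus\{j\}}$. The requirements, for all $l,l'\in S\cup\{0\}$ and $I\subset S$, are
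\begin{align}
\Big|\sum_{i\in I}(F^S_{l,i}-F^S_{l',i})\Big|&\le\sum_{i\in I,\ j\in S\setminus I}w^S_{ij}&&\text{on }\Omega_S,\label{eq:cap}\\
F^S_{l,i}&=g^S_i\cdot\mathbf 1[l=i]&&\text{on }\Phi^S_i,\label{eq:term}\\
\Div F^S_l&\le r^S-\sum_{j\notin S}F^{S\cup\{j\}}_{l,j}&&\text{on }\Omega_S.\label{eq:cons}
\end{align}
Let $B=\sum_{S,i}\int g^S_i$, $R=\sum_S\int r^S$ and $V=\sum_S\sum_{i<j}\int w^S_{ij}$. The instance certifies the ratio $(B-R)/(V+(1-T)B)$.

\begin{lemma}\label{lem:CM}
Every flow instance satisfies $B-R\le2c\,(V+(1-T)B)$.
\end{lemma}
\begin{proof}
We bound $J=\sum_S\int_{\Omega_S}\sum_{a\in S}F^S_a\cdot\nabla p_a$ from both sides.

A tangent vector $v$ equals $\sum_{i\ne a}v_i(e_i-e_a)$, so $v\cdot\nabla\varphi_a=-\sum_{i\ne a}m_{ia}v_i$. Hence
\[
\sum_{a\in S}F^S_a\cdot\nabla p_a=c\sum_{i\in S}\Big(F^S_{i,i}-\sum_{a\in S\setminus\{i\}}m_{ia}F^S_{a,i}\Big).
\]
By (P1) and $F^S_0=0$, the $i$th bracket is a convex combination of differences $F^S_{i,i}-F^S_{l,i}$. By \eqref{eq:cap} with $I=\{i\}$, it is at most $\sum_{j\ne i}w^S_{ij}$. Thus $J\le2cV$.

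Next apply the divergence theorem to each $p_aF^S_a$. Use \eqref{eq:term} on the facets $\Phi^S_i$, and use $p_j=0$ on the facets $x_j=0$. Collecting the integrals over each $\Omega_S$ gives
\[
J=\sum_{S,i}\int_{\Phi^S_i}g^S_ip_i+\sum_S\int_{\Omega_S}\sum_{a\in S}p_a\Big(-\Div F^S_a-\sum_{j\notin S}F^{S\cup\{j\}}_{a,j}\Big).
\]
The second sum is at least $-R$ by \eqref{eq:cons}. Since $p_i(e_i)=1$ and $\nabla p_i\cdot(e_i-e_j)=c(1+m_{ji})\le2c$, we have $p_i\ge1-2c(1-T)$ on $\Phi^S_i$. Therefore $J\ge B-2c(1-T)B-R$.
\end{proof}

\subsection{Lifting potentials to local distributions}

\begin{theorem}\label{thm:lift}
There are constants $C,\eps_0>0$, depending only on $k$ and the potentials, such that for $1/n\le\eps\le\eps_0$ some $\eps$-local distribution cuts every edge with probability at most $(2c+C\eps)/n$.
\end{theorem}

Throughout the proof, constants in $O(\cdot)$ depend only on $k$ and the potentials. We work with formal real combinations of labelings, valid or not, and write $[P]$ for the unit mass on the labeling~$P$. The \emph{marginal} $\sigma_X$ of a combination $\sigma$ on a set $X$ is obtained by restricting each labeling to $X$. Marginals of a single combination are automatically consistent.

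\paragraph{The signed mixture.}
Let $\Theta=\{1/n,2/n,\dots,1\}$. We use three kinds of labelings.
\begin{itemize}
\item The constant labeling $\bar l$ gives every point the label $l$.
\item For $\theta\in\Theta$, the \emph{wall} $P_{i,l,\theta}$ labels $x$ by $i$ if $x_i\ge\theta$, and by $l$ otherwise.
\item For $\theta\in\Theta^{[k]\setminus\{a\}}$ and $l\in\{a,0\}$, the labeling $Q_{a,l,\theta}$ gives $x$ the smallest label $i\ne a$ with $x_i\ge\theta_i$, and the label $l$ if there is none.
\end{itemize}

Regard $\varphi_a$ as a function $f_a(y)$ of $y=(x_i)_{i\ne a}$, and extend it by zero to the whole orthant $y\ge0$. By (P2) it is smooth, with bounded derivatives of each order. Moreover $-\partial_if_a=m_{ia}$ on the simplex. Let $D_if(y)=f(y)-f(y+e_i/n)$, and let $\nu_a(\theta)$ be the value of $\big(\prod_{i\ne a}D_i\big)f_a$ at the point $(\theta_i-1/n)_{i\ne a}$. Define
\begin{equation}\label{eq:sigma}
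\sigma=[\bar0]+\frac cn\sum_{i\in[k]}\sum_{\theta\in\Theta}\big([P_{i,0,\theta}]-[\bar0]\big)
+c\sum_{a\in[k]}\ \sum_{\theta\in\Theta^{[k]\setminus\{a\}}}\nu_a(\theta)\big([Q_{a,a,\theta}]-[Q_{a,0,\theta}]\big).
\end{equation}
Its coefficients sum to $1$.

For a nonempty $X\subseteq\Delta_{k,n}$, let $\ell_i$ and $u_i$ be the minimum and maximum of $x_i$ over $X$. A threshold $\theta$ for coordinate $i$ is \emph{below} $X$ if $\theta\le\ell_i$, \emph{inside} $X$ if $\ell_i<\theta\le u_i$, and \emph{above} $X$ otherwise. We call the sets $\{x\mid x_a\ge1-\delta/2\}$ the \emph{corners}.

\begin{lemma}\label{lem:marginal}
Let $X$ have diameter at most $\eta$, where $1/n\le\eta\le\delta/(2k)$. Then
\begin{equation}\label{eq:decomp}
\sigma_X=\sum_{l=0}^k\gamma_l\,[\bar l]+\sum_{i}\sum_{\theta\text{ inside}}\sum_{l\ne i}\beta_{i,l,\theta}\,[P_{i,l,\theta}]+\sum_P\rho_X(P)\,[P],
\end{equation}
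with the following properties.
\begin{enumerate}
\item[(a)] $\gamma_a\ge0$ for $a\in[k]$, and $\gamma_0=p_0(x)+O(\eta)$ for every $x\in X$.
\item[(b)] $\beta_{i,l,\theta}\ge0$ and $\sum_l\beta_{i,l,\theta}=c/n+O(\eta/n)$.
\item[(c)] $\sum_P|\rho_X(P)|=O(\eta^2)$. For every edge $e\subseteq X$, the same sum over the labelings that cut $e$ is $O(\eta/n)$.
\item[(d)] No term with a nonzero coefficient gives a label $a\in[k]$ to a point with $x_a=0$.
\item[(e)] If $X$ lies in a corner, then $\rho_X=0$ and $\gamma_0\ge0$.
\end{enumerate}
Furthermore, the marginal of $\sigma$ on a single point $x$ is $p(x)$.
\end{lemma}

\begin{proof}
In the first sum of \eqref{eq:sigma}, the thresholds above $X$ contribute nothing, and those below $X$ contribute $c\ell_i([\bar i]-[\bar0])$.

Consider the second sum, for a fixed $a$. If some $\theta_i$ is below $X$, then $Q_{a,a,\theta}$ and $Q_{a,0,\theta}$ agree on $X$ and cancel. Otherwise, let $I$ be the set of $i$ for which $\theta_i$ is inside $X$. The restrictions of the two labelings depend only on $I$ and $\theta_I$. Sum $\nu_a(\theta)$ over the remaining thresholds $\theta_j>u_j$. These sums telescope, and $f_a$ vanishes when some $y_j=1$. The total is therefore
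\[
\omega_a(I,\theta_I)=\Big(\prod_{i\in I}D_i\Big)f_a(y),\qquad\text{where } y_i=\theta_i-\tfrac1n\ \ (i\in I),\quad y_j=u_j\ \ (j\notin I\cup\{a\}).
\]
This expression evaluates $f_a$ only in the box $Y_a=\prod_{j\ne a}[\ell_j,u_j]$. Note that
\begin{equation}\label{eq:box}
\Big|1-\sum_{j\ne a}y_j-x_a\Big|\le k\eta\le\delta/2\qquad\text{for all }y\in Y_a,\ x\in X.
\end{equation}
We distinguish three cases.

If $I=\emptyset$, the contribution is $c\,\omega_a(\emptyset)([\bar a]-[\bar0])$, and $\omega_a(\emptyset)\ge0$. We set $\gamma_a=c\ell_a+c\,\omega_a(\emptyset)$. We let $\gamma_0$ collect the multiples of $[\bar0]$ from this case, from the first sum, and from the leading term of \eqref{eq:sigma}. When $X=\{x\}$, no threshold is inside and $\gamma_a=p_a(x)$. This proves the last claim of the lemma.

If $I=\{i\}$, the contribution is $c\,\omega_a(\{i\},\theta)([P_{i,a,\theta}]-[P_{i,0,\theta}])$. Fix a point $x^*\in X$. By (P1) and smoothness, $0\le\omega_a(\{i\},\theta)=m_{ia}(x^*)/n+O(\eta/n)$. We set
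\[
\beta_{i,a,\theta}=c\,\omega_a(\{i\},\theta),\qquad\beta_{i,0,\theta}=\frac cn\Big(1-\sum_{a\ne i}m_{ia}(x^*)\Big),
\]
so (b) follows from (P1). The wall $P_{i,0,\theta}$ actually has coefficient $c/n-c\sum_{a\ne i}\omega_a(\{i\},\theta)$. This differs from $\beta_{i,0,\theta}$ by $O(\eta/n)$, and we put the difference into $\rho_X$.

If $|I|\ge2$, then $|\omega_a(I,\theta_I)|=O(n^{-|I|})$. We put all these terms into $\rho_X$.

Each coordinate has at most $\eta n$ thresholds inside $X$. So the wall corrections have total mass $O(\eta^2)$, and the terms with a given $I$ have total mass $O(\eta^{|I|})$. An edge $e$ changes two coordinates, and crosses exactly one threshold in each. A term can cut $e$ only if it uses one of these two thresholds. This leaves two wall corrections and, for each $I$, terms of total mass $O(\eta^{|I|-1}/n)$. This proves (c). The last two sums of \eqref{eq:decomp} have total mass $O(\eta)$, so computing the mass of label $0$ at $x$ proves (a).

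For (d), a label $i$ assigned by a threshold appears only where $x_i\ge1/n$. Any other occurrence of a label $a\in[k]$ comes from a nonzero $\omega_a$. Then $f_a$ is nonzero somewhere in $Y_a$, so (P2) and \eqref{eq:box} give $x_a>\delta/2$ throughout $X$.

For (e), let $X$ lie in the corner of $a$. By \eqref{eq:box}, (P2) and (P3), we have $f_a(y)=h-\sum_jy_j$ on $Y_a$, and $f_b=0$ on $Y_b$ for $b\ne a$. So all differences of order at least two vanish, as do the wall corrections, and $\rho_X=0$. The only walls with nonzero coefficients are $P_{i,a,\theta}$ for $i\ne a$, and $P_{a,0,\theta}$. None of them gives label $0$ to a point $x\in X$ with $x_a=u_a$. Hence $\gamma_0=p_0(x)\ge0$.
\end{proof}

\paragraph{Removing the negative mass.}
We now add a small correction to $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $K=\{x\in\Delta_k\mid\max_ax_a\le1-\delta/4\}$. By (P4) and compactness, $p_0\ge\gamma$ on $K$ for some $\gamma>0$. We take $\eps_0\le\delta/(12k)$, and small relative to $\gamma$.

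Let $d=\lfloor\eps n\rfloor$, so that $d\ge\eps n/2$. For $z\in\mathbb Z^k$ define the \emph{box}
\[
X_z=\{x\in\Delta_{k,n}\mid z_i<nx_i\le z_i+2d\text{ for all }i\}.
\]
We ignore empty boxes, and count boxes by their index $z$. Each has diameter at most $2\eps$, so Lemma~\ref{lem:marginal} applies to it. Counting the choices for each $z_i$ separately shows that:
\begin{itemize}
\item every $\eps$-window is contained in at least $d^k$ boxes and meets at most $(3d)^k$ boxes;
\item every edge has exactly one endpoint in at most $4(2d)^{k-1}$ boxes.
\end{itemize}
For a labeling $P$ of $X_z$, let $P^z$ be its extension by the label $0$ to all of $\Delta_{k,n}$. Put
\begin{equation}\label{eq:tau}
\tau=\sigma+d^{-k}\sum_z\sum_P|\rho_{X_z}(P)|\,\big([P^z]-[\bar0]\big).
\end{equation}
The coefficients of $\tau$ sum to $1$, and its marginals are consistent. We claim that, for every $\eps$-window $W$, the marginal $\tau_W$ is nonnegative and supported on valid labelings. A box disjoint from $W$ contributes nothing to $\tau_W$.

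Suppose first that every box meeting $W$ lies in a corner. By (e), $\tau_W=\sigma_W$, and this is a marginal of a nonnegative combination. Its marginal at each point $x$ is $p(x)$, so it uses only valid labels.

Otherwise, some box meeting $W$ lies in no corner. Then every $x\in W$ has $x_a<1-\delta/2+3\eps$ for all $a$, so $W\subseteq K$. Choose $d^k$ boxes containing $W$, and write $\sigma_W$ as the average of their decompositions \eqref{eq:decomp}, restricted to $W$. Each error term $d^{-k}\rho_{X_z}(P)[P]$ in this average is matched by the term $d^{-k}|\rho_{X_z}(P)|[P^z]$ of \eqref{eq:tau}, and their sum on $W$ is nonnegative. By (a) and (b), all the remaining terms are nonnegative, except possibly the multiples of $[\bar0]$. By (a) and (c), these have total coefficient at least
\[
\gamma-O(\eps)-d^{-k}(3d)^k\,O(\eps^2)>0 .
\]
Validity follows from (d), because $W$ contains no terminal. This proves the claim, so $(\tau_W)_W$ is an $\eps$-local distribution.

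Finally, fix an edge $e$. Apply Lemma~\ref{lem:marginal} with $X=e$ and $\eta=1/n$. Exactly two thresholds are inside $e$, so $\sigma$ cuts $e$ with mass $2c/n+O(1/n^2)$. By (c), the boxes containing both endpoints add at most $d^{-k}(3d)^kO(\eps/n)=O(\eps/n)$. The boxes containing exactly one endpoint add at most
\[
d^{-k}\cdot4(2d)^{k-1}\cdot O(\eps^2)=O(\eps^2/d)=O(\eps/n).\qedhere
\]
\end{proof}

\begin{remark}
The proof also bounds local certificates in the informal sense of the introduction. Replace every invalid label in $\tau$ by a fixed valid label for that point. This changes no marginal on a window, and makes $\tau$ a signed mixture of non-opposite cuts. Suppose that $w$ is normalized and $\cost(w,P)=\lambda+\sum_Wg_W(P|_W)$ for all non-opposite cuts $P$, where each $g_W$ is a nonnegative function of the labels in an $\eps$-window $W$. Summing against $\tau$ gives $\lambda\le2c+C\eps$.
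\end{remark}

\section{Monotone potentials of height \texorpdfstring{$0.6026$}{0.6026} for every \texorpdfstring{$k$}{k}}\label{sec:sol}

\begin{theorem}\label{thm:pot}
For every $k\ge2$ there is a system of monotone potentials on $\Delta_k$ of height $h\ge0.6026$.
\end{theorem}

The main theorems follow at once.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:flows}]
We have $2c\le2/1.6026<1.248$. Theorem~\ref{thm:flows} follows from Lemmas~\ref{lem:flowLP} and~\ref{lem:CM}. For $\eps\le\eps_0$, Theorem~\ref{thm:lift} gives $\SA_\eps(w)\le2c+C\eps$ for all normalized $w$. Lemma~\ref{lem:trivial} covers $\eps>\eps_0$ if we take $C_k=\max\{C,4/\eps_0\}$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:pot}.

\subsection{Reduction to one variable}

For a Lipschitz, nonincreasing $\kappa:[0,1]\to[0,1]$, define
\begin{equation}\label{eq:AE}
A_\kappa(t)=\int_0^t\big(1-(1-s)\kappa(s)\big)\,ds,\qquad
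E_\kappa(t)=\kappa(t)A_\kappa'(1-t)-\kappa'(t)A_\kappa(1-t).
\end{equation}
The derivative $A_\kappa'$ is nonnegative and nondecreasing. So $A_\kappa$ is convex with $A_\kappa(0)=0$, and is therefore superadditive.

\begin{lemma}\label{lem:product}
Suppose in addition that $\kappa$ is smooth and equals $1$ on $[0,1/3]$. Let $\varphi_a(x)=A_\kappa(x_a)\prod_{b\ne a}\kappa(x_b)$. Then $m_{ia}\ge0$, and
\[
\sum_{a\ne i}m_{ia}(x)\le\begin{cases}1&\text{if }\kappa'(x_i)=0,\\ E_\kappa(x_i)&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Fix $x$ and $i$. Write $A=A_\kappa$, $\kappa_b=\kappa(x_b)$, $\Pi=\prod_{b\ne i}\kappa_b$ and $\Pi_a=\prod_{b\ne a,i}\kappa_b$. Then
\begin{equation}\label{eq:m}
m_{ia}=\Pi_a\big(\kappa_iA'(x_a)+|\kappa'(x_i)|\,A(x_a)\big)\ge0 .
\end{equation}
Consider independent events with probabilities $1-\kappa_a$, for $a\ne i$. Exactly one of them occurs with probability $\sum_{a\ne i}(1-\kappa_a)\Pi_a$, so this sum is at most $1-\Pi$. Since $A'(x_a)=(1-\kappa_a)+x_a\kappa_a$, we get
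\[
\sum_{a\ne i}\Pi_aA'(x_a)\le1-\Pi+(1-x_i)\Pi=1-x_i\Pi .
\]
Superadditivity gives $\sum_{a\ne i}\Pi_aA(x_a)\le A(1-x_i)$. Therefore
\[
\sum_{a\ne i}m_{ia}\le\kappa_i(1-x_i\Pi)+|\kappa'(x_i)|\,A(1-x_i).
\]
This is at most $1$ if $\kappa'(x_i)=0$. Otherwise $x_i\ge1/3$, so at most one other coordinate exceeds $1/3$, and that coordinate is at most $1-x_i$. Hence $\Pi\ge\kappa(1-x_i)$, which gives $1-x_i\Pi\le A'(1-x_i)$.
\end{proof}

\subsection{Choosing the function \texorpdfstring{$\kappa$}{kappa}}

Let $\kappa(t)=1$ for $t\le0.38$, let $\kappa(t)=0$ for $t\ge0.62$, and let
\begin{equation}\label{eq:kappa}
\kappa(0.38+0.24u)=1-\frac{u^2+u^3}2\qquad(0\le u\le1).
\end{equation}
This function is Lipschitz and nonincreasing, and it is differentiable except at $0.62$.

\begin{lemma}\label{lem:kappa}
$A_\kappa(1)=0.60264$, and $E_\kappa(t)\le1$ for all $t\in[0,1]\setminus\{0.62\}$.
\end{lemma}

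The proof is a direct calculation, given in Appendix~\ref{app:poly}.

\subsection{Smoothing and feasibility}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Let $0<\delta<0.04$. Let $\kappa_\delta$ be the convolution of $\kappa$ with a smooth probability density $\zeta$ supported on $[-\delta,\delta]$. It is smooth and nonincreasing, equals $1$ for $t\le0.34$, and equals $0$ for $t\ge0.66$. Write $A_\delta$ and $E_\delta$ for the corresponding functions in \eqref{eq:AE}.

Since $\kappa$ is Lipschitz, $A_\delta-A_\kappa$ and $A_\delta'-A_\kappa'$ are uniformly $O(\delta)$. Also, $A_\kappa$ and $A_\kappa'$ are Lipschitz, and $\kappa'$ is bounded. So for $t\in[0.34,0.66]$,
\begin{align*}
E_\delta(t)&=\int\zeta(s)\big(\kappa(t-s)A_\delta'(1-t)-\kappa'(t-s)A_\delta(1-t)\big)\,ds\\
&=\int\zeta(s)E_\kappa(t-s)\,ds+O(\delta)\ \le\ 1+C_0\delta
\end{align*}
for an absolute constant $C_0>0$.

Choose a smooth nondecreasing $\psi$ that equals $0$ for $t\le\delta$, equals $1/(1+C_0\delta)$ on $[2\delta,0.7]$, and equals $1$ for $t\ge0.8$. Define
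\[
H(t)=\int_0^t\psi(s)A_\delta'(s)\,ds,\qquad\varphi_a(x)=H(x_a)\prod_{b\ne a}\kappa_\delta(x_b),\qquad h=H(1).
\]
Then $h\ge0.60264-O(\delta)$, which is at least $0.6026$ for small $\delta$. We check the four properties.

For (P1), formula \eqref{eq:m} holds with $H$ and $\kappa_\delta$ in place of $A$ and $\kappa$, so $m_{ia}\ge0$. If $\kappa_\delta'(x_i)=0$, then $\sum_{a\ne i}m_{ia}\le1$ by Lemma~\ref{lem:product} and $H'\le A_\delta'$. Otherwise $x_i\in[0.34,0.66]$, so all other coordinates are at most $0.66$. In this range $H\le A_\delta/(1+C_0\delta)$ and $H'\le A_\delta'/(1+C_0\delta)$. Lemma~\ref{lem:product} then bounds the sum by $E_\delta(x_i)/(1+C_0\delta)\le1$.

Property (P2) holds because $H=0$ on $[0,\delta]$. For (P3), if $x_a\ge1-\delta$ then all the factors $\kappa_\delta(x_b)$ equal $1$, and $H'=1$ on $[0.8,1]$. Finally, $H'$ is nondecreasing and not constant, so $H(t)<th$ for $0<t<1$. Thus $\sum_a\varphi_a(x)\le\sum_aH(x_a)<h$ unless $x$ is a terminal, which is (P4).
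\end{proof}

\section{Concluding remarks}\label{sec:concl}

We showed that the flow certificates for Multiway Cut, and the Sherali--Adams relaxations on sets of vanishing diameter, prove no lower bound above $1.248$. If these methods are asymptotically tight, then there are rounding schemes that improve on $1.2787$ by more than $0.03$. If the known rounding schemes are close to optimal, then proving this requires comparing labels at distant points. Several questions remain.

\begin{itemize}
\item Is $G<5/4$? Our mixture of cuts has negative coefficients, and it does not give an algorithm.
\item What is the largest height of monotone potentials as $k\to\infty$? By Theorem~\ref{thm:pot}, Lemma~\ref{lem:CM} and the bound of \cite{CM26}, it lies between $0.6026$ and $0.6228$. Any better construction lowers the ceiling in both of our theorems.
\item For a fixed $k$, can monotone potentials match the value of the continuous Flow LP? If so, Theorem~\ref{thm:lift} shows that the vertex-consistency and edge-consistency relaxations have the same limit as $n\to\infty$. Whether they differ as $k,n\to\infty$ is asked in \cite{BHPZ26b}, and remains open.
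\item Does Theorem~\ref{thm:main} hold with a constant independent of $k$ for windows of small $\ell_1$ diameter?
\end{itemize}

\appendix
\section{Calculations for Lemma~\ref{lem:kappa}}\label{app:poly}

Write $A=A_\kappa$. We have $A(t)=t^2/2$ on $[0,0.38]$, and $A'=1$ on $[0.62,1]$. For $y=0.38+0.24u$ with $u\in[0,1]$, equation \eqref{eq:kappa} gives
\[
A'(y)=y+(1-y)\frac{u^2+u^3}{2}=0.38+0.24u+0.31u^2+0.19u^3-0.12u^4 .
\]
Integrating from $A(0.38)=0.0722$, we get
\[
A(y)=\frac{0.24}{6000}\,\big(1805+2280u+720u^2+620u^3+285u^4-144u^5\big).
\]
Thus $A(0.62)=0.24\cdot5566/6000=0.22264$ and $A(1)=0.60264$.

For $t\le0.38$ we have $E_\kappa(t)=A'(1-t)=1$, and for $t>0.62$ we have $E_\kappa(t)=0$. In between, put $t=1-y$. Then $E_\kappa(t)$ is the derivative of $A(y)\kappa(1-y)$ with respect to $y$. Since $\kappa(1-y)=(5u-4u^2+u^3)/2$,
\begin{multline*}
A(y)\kappa(1-y)=\frac{0.24}{12000}\big(9025u+4180u^2-3715u^3+2500u^4\\-335u^5-1240u^6+861u^7-144u^8\big).
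\end{multline*}
Differentiating gives
\begin{align*}
12000\,(1-E_\kappa(t))&=2975-8360u+11145u^2-10000u^3+1675u^4+7440u^5-6027u^6+1152u^7\\
&=(1-u)\big(2975-5385u+5760u^2-4240u^3-2565u^4+4875u^5-1152u^6\big).
\end{align*}
In terms of $s=1-u\in[0,1]$, the second factor equals
\[
(268-618s+1000s^2)+s^2(8120-11210s+4530s^2)+s^5(2037-1152s).
\]
Both quadratics are positive, since $618^2<4\cdot268\cdot1000$ and $11210^2<4\cdot8120\cdot4530$. The last term is nonnegative. Hence $E_\kappa(t)\le1$.\qed

\end{document}
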